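\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\capp}{\operatorname{cap}}
\newcommand{\caplog}{\operatorname{cap}^{\log}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Polyharmonic eigenvalues in domains with a small hole:\\ convergent expansions and sharp rates in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

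\begin{abstract}
We study the eigenvalues of $(-\Delta)^m$ in a bounded domain of $\R^N$, with Dirichlet or Navier conditions on the outer boundary, when a small clamped hole $\eps\cK$ is removed. For all $N$ and $m$ and every compact set $\cK$, we prove that each eigenvalue, simple or multiple, is the sum of a convergent power series in $\eps|\log\eps|^n$ and $1/|\log\eps|$, for some $n$. In odd dimensions it is a real analytic function of $\eps$. We also show that every branch issuing from a multiple eigenvalue is described by a capacity, up to a small relative error, and we compute the leading terms. This extends the results of Felli and Romani to the dimensions $N\le 2m$, to Navier conditions of any order, to multiple eigenvalues, and to holes for which their leading coefficient vanishes.
\end{abstract}

\section{Introduction}

This paper describes how the spectrum of $(-\Delta)^m$, $m\ge1$, changes when a small compact set $K$ is removed from a bounded smooth domain $\Omega\subset\R^N$. We consider
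\begin{equation}\label{problem}
\begin{cases}
(-\Delta)^mu=\lambda u&\text{in }\Omega\setminus K,\\
u=\partial_nu=\dots=\partial_n^{m-1}u=0&\text{on }\partial K,
\end{cases}
\end{equation}
where on $\partial\Omega$ we impose either the Dirichlet conditions $u=\dots=\partial_n^{m-1}u=0$ or the Navier conditions $u=\dots=\Delta^{m-1}u=0$. The main case is $K=\eps\cK$, with $\cK$ a fixed compact set and $\eps\to0$.

For the Laplacian the subject is classical. Complete asymptotic series for the first eigenvalue, for regular holes in dimensions two and three, were constructed in \cite{MNP1}; see \cite{MNP2} for the general method. The variation of a simple eigenvalue was expressed through a capacity in \cite{Courtois,AFHL}. For regular holes this capacity, which gives the first correction to the eigenvalue, was expanded in convergent series in \cite{ABLM,ALM2}. Multiple eigenvalues are treated in \cite{ALM1,ALM2}, in \cite{He} for segments and in \cite{AGL} for balls. The corrigendum \cite{ALM3} shows that eigenfunctions with different vanishing orders interact in the leading coefficients. Abstract first-order expansions are given in \cite{BS,BORS}.

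For $m=N=2$ the limit problem carries a point constraint, and asymptotic expansions were obtained in \cite{CN,KLW}. The work closest to ours is that of Felli and Romani \cite{FR}. For $N\ge2m$, they prove that the variation of a simple eigenvalue is asymptotic to a capacity of the hole weighted by the eigenfunction. For $N>2m$, and only for $m=2$ in the Navier case, they deduce that it equals $\eps^{N-2m+2\gamma}(c+o(1))$. Here $\gamma$ is the vanishing order of the eigenfunction, and $c\ge0$ may be zero. They list as open the Navier case with $m\ge3$ and the rates for $N\le2m$, which include the bi-Laplacian in dimensions three and four.

We answer these two questions, and we remove the assumptions of simplicity and of nondegeneracy. We also go beyond the leading term, by showing that the eigenvalues themselves are given by convergent series. For arbitrary compact holes we have not found this in the literature, even for $m=1$. The method is to work with distributions supported in the hole rather than with capacitary potentials. It needs neither an extension across $\partial\Omega$ nor Hardy--Rellich inequalities.

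\paragraph{Notation.} We set $L=|\log\eps|$ and $B_r=B_r(0)$, and we write $f\sim g$ if $f/g\to1$ as $\eps\to0^+$. The operator $\nabla^m$ is $\Delta^{m/2}$ for even $m$ and $\nabla\Delta^{(m-1)/2}$ for odd $m$. The letter $\eta$ denotes a cut-off function, $0\le\eta\le1$, equal to $1$ near the compact set under consideration. Eigenvalues of quadratic forms on spaces of functions, and orthogonal differences $\ominus$, refer to the scalar product of $L^2(\Omega)$.

\subsection{The functional setting}

Assume $0\in\Omega$. Let $V=H^m_0(\Omega)$ in the Dirichlet case, and
\[
V=\{u\in H^m(\Omega):\Delta^ju=0\text{ on }\partial\Omega\text{ for }0\le j<m/2\}
\]
in the Navier case. In both cases $\|u\|_V=\|\nabla^mu\|_2$ is equivalent to the $H^m$ norm on $V$, see \cite[Section 1.1]{FR}. For a compact set $K\subset\Omega$, let $V_K$ be the closure of the set of functions in $V$ that vanish near $K$. The eigenvalues $\lambda_1(\Omega\setminus K)\le\lambda_2(\Omega\setminus K)\le\dots$ of \eqref{problem} are those of the form $\|\cdot\|_V^2$ on $V_K$. Given a nonempty compact set $\cK\subset\R^N$, we put
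\[
\lambda_j(\eps)=\lambda_j(\Omega\setminus\eps\cK),\qquad \lambda_j(0)=\lambda_j(\Omega\setminus\{0\}).
\]

Let $\kappa$ be the least nonnegative integer with $\kappa\ge m-N/2$. We call the dimension \emph{critical} if $\kappa=m-N/2$, that is, if $N$ is even and $N\le2m$. The space of the limit problem is
\[
V_0:=V_{\{0\}}=\{u\in V: D^\alpha u(0)=0\text{ for }|\alpha|<\kappa\},
\]
see Lemma \ref{dual}. It equals $V$ when $N\ge2m$.

For $u\in V$ and $f\in H^m_{loc}(\R^N)$ we use the capacities of \cite{FR}, the second one now in every dimension:
\begin{align*}
\capp_\Omega(K,u)&=\min\{\|w\|_V^2: w-u\in V_K\},\\
\capp(\cK,f)&=\inf\Big\{\int_{\R^N}|\nabla^mw|^2: w-\eta f\in H^m_0(\R^N\setminus\cK)\Big\}.
\end{align*}
Both are quadratic forms in the second argument. We also set
\begin{align*}
X(K)&=\{T\in H^{-m}(\R^N):\operatorname{supp}T\subset K\},\\
Y(K)&=\{T\in X(K):\la T,x^\alpha\ra=0\text{ for }|\alpha|<\kappa\}.
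\end{align*}
We say that $f$ is \emph{negligible} on $\cK$ if $\la T,f\ra=0$ for all $T\in Y(\cK)$. This means that $f$ agrees on $\cK$, in the sense of $H^m$, with a polynomial of degree less than $\kappa$ (with $0$ if $\kappa=0$). In critical dimensions we need a third capacity:
\begin{gather*}
\mathfrak m_T(\xi)=\frac{\la T,(x\cdot\xi)^\kappa\ra}{\kappa!},\qquad
\cM(T)=\frac1{(2\pi)^{N}}\int_{\mathbb S^{N-1}}\mathfrak m_T^2,\\
\caplog(\cK,f)=\sup\{\la T,f\ra^2:T\in Y(\cK),\ \cM(T)\le1\}.
\end{gather*}

\subsection{Main results}

All the results hold for all $m\ge1$ and for both conditions on $\partial\Omega$. The first one makes no assumption on the dimension, the hole or the eigenvalue.

\begin{thm}[Convergent expansion]\label{T1}
Let $N\ge1$, let $\cK\subset\R^N$ be a nonempty compact set, and let $j\ge1$. There exist an integer $n\ge0$ and a function $F$, real analytic near $(0,0)\in\R^2$, such that $F(0,0)=\lambda_j(0)$ and
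\[
\lambda_j(\eps)=F\Big(\eps|\log\eps|^n,\frac1{|\log\eps|}\Big)\qquad\text{for all small }\eps>0.
\]
If $N$ is odd, $\lambda_j(\eps)$ is the sum of a convergent power series in $\eps$. In particular, either $\lambda_j(\eps)=\lambda_j(0)$ for all small $\eps$, or
\[
\lambda_j(\eps)-\lambda_j(0)\sim c\,\eps^a|\log\eps|^b
\]
with $c\ne0$ and integers $a\geq0$ and $b$, where $b=0$ if $N$ is odd.
\end{thm}

To identify the leading term we extend \cite[Theorem 1.2]{FR} to multiple eigenvalues and to limit sets of positive capacity. As in \cite{FR}, we say that $K_\eps$ \emph{concentrates} to $K$ if every neighbourhood of $K$ contains $K_\eps$ for small $\eps$.

\begin{thm}\label{T2}
Let the compact sets $K_\eps$ concentrate to a compact set $K\subset\Omega$, and assume that $K\subset K_\eps$ or that $V_K=V$. Let $\lambda=\lambda_J(\Omega\setminus K)=\dots=\lambda_{J+d-1}(\Omega\setminus K)$ have multiplicity $d$ and eigenspace $E$. Let $\mu_1(\eps)\le\dots\le\mu_d(\eps)$ be the eigenvalues of the form $\capp_\Omega(K_\eps,\cdot)$ on $E$. Then
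\[
\lambda_{J+i-1}(\Omega\setminus K_\eps)-\lambda=(1+o(1))\,\mu_i(\eps),\qquad i=1,\dots,d.
\]
\end{thm}

The error is relative to each $\mu_i(\eps)$, however small this is compared with $\mu_d(\eps)$. Theorem \ref{T2} applies to $K_\eps=\eps\cK$ and $K=\{0\}$ provided that
\begin{equation}\label{H}
N\ge2m\qquad\text{or}\qquad 0\in\cK.
\end{equation}
By Lemma \ref{local}, an eigenfunction $u$ of the limit problem has an expansion $u=\sum_{k\ge\kappa}U_k$ near $0$. Here $U_k=U_k[u]$ is the sum of a $k$-homogeneous function and of $Q_k\log|x|$, where $Q_k=Q_k[u]$ is a $k$-homogeneous polynomial. For $N\ge2m$ this is the Taylor series of $u$. The $Q_k$ vanish unless $N$ is even and $N<2m$.

\begin{thm}[Simple eigenvalues]\label{T3}
Assume \eqref{H}. Let $\lambda_J(0)$ be simple, with eigenfunction $u$ normalized in $L^2(\Omega)$. If all the $U_k$ and $Q_k$ are negligible on $\cK$, then $\lambda_J(\eps)=\lambda_J(0)$ for small $\eps$. Otherwise, let $\gamma$ be the least index for which $U_\gamma$ or $Q_\gamma$ is not negligible. Put $(f,\beta)=(Q_\gamma,2)$ if $Q_\gamma$ is not negligible, and $(f,\beta)=(U_\gamma,0)$ if it is. Then
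\[
\lambda_J(\eps)-\lambda_J(0)\sim
\begin{cases}
\capp(\cK,f)\;\eps^{N-2m+2\gamma}|\log\eps|^{\beta}&\text{if }\capp(\cK,f)>0,\\[2pt]
\caplog(\cK,f)\;\eps^{N-2m+2\gamma}|\log\eps|^{\beta-1}&\text{if }\capp(\cK,f)=0.
\end{cases}
\]
The second case occurs only in critical dimensions, and then $0<\caplog(\cK,f)<\infty$.
\end{thm}

Thus the coefficient is never zero. For instance, if $N=2m$, $X(\cK)\ne\{0\}$ and $u(0)\ne0$, then
\[
\lambda_J(\eps)-\lambda_J(0)\sim\frac{(2\pi)^N}{|\mathbb S^{N-1}|}\,\frac{u(0)^2}{|\log\eps|},
\]
and the constant is $8\pi^2$ for the bi-Laplacian in $\R^4$. For the bi-Laplacian in $\R^3$ we have $u=b\cdot x+c|x|+O(|x|^2)$, and the variation is $\eps\capp(\cK,b\cdot x+c|x|)+O(\eps^2)$. For $m=N=2$, $|\cK|>0$ and $\nabla u(0)\neq0$, we recover the known planar term $4\pi|\nabla u(0)|^2/|\log\eps|$, cf.\ \cite{CN,KLW}.

Now let $\lambda=\lambda_J(0)=\dots=\lambda_{J+d-1}(0)$ have multiplicity $d$ and eigenspace $E$. Under \eqref{H}, Theorem \ref{T2} and Proposition \ref{blowup} reduce all the branches to an explicit $d\times d$ matrix, for every $\cK$. When $|\cK|>0$ the answer has a closed form. For $k\ge\kappa$ define
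\begin{gather*}
E^k=\{u\in E:U_l[u]=0\text{ for }l<k\},\\
E^k_1=\{u\in E^k:Q_k[u]=0\},\qquad E^k_2=\{u\in E^k:U_k[u]\in Q_k[E^k]\},
\end{gather*}
so that $E^k\supset E^k_1\supset E^k_2\supset E^{k+1}$. For $u\in E_2^k$, let $\tilde u$ be the element of $E^k$ of least $L^2$ norm such that $Q_k[\tilde u]=U_k[u]$. To each $k\geq\kappa$ with $k>m-N/2$ we attach three blocks:
\begin{equation}\label{table}
\begin{array}{c|c|c}
\text{block}&\text{rate}&\text{profile }\Lambda u\\ \hline
E^k\ominus E^k_1&\eps^{N-2m+2k}L^2&-Q_k[u]\\
E^k_1\ominus E^k_2&\eps^{N-2m+2k}&U_k[u]\\
E^k_2\ominus E^{k+1}&\eps^{N-2m+2k}L^{-2}&U_k[\tilde u]
\end{array}
\end{equation}
Only the middle row is present if $N$ is odd or $N\ge2m$. Let $G_1,\dots,G_r$ be the nonzero blocks, ordered by decreasing rates $g_1,\dots,g_r$. Extend $\Lambda$ linearly to their sum and set
\[
\Gamma_l(u)=\min\{\capp(\cK,\Lambda u+\Lambda v):v\in G_1\oplus\dots\oplus G_{l-1}\},\qquad u\in G_l.
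\]
In critical dimensions we add the block $G_0=E\ominus E^{\kappa+1}$, with $g_0=1/L$ and $\Gamma_0(u)=\caplog(\cK,U_\kappa[u])$. Otherwise $G_0=\{0\}$.

\begin{thm}[Multiple eigenvalues]\label{T4}
Assume \eqref{H}, $N\ge2$ and $|\cK|>0$. Then $E=G_0\oplus\dots\oplus G_r$ and the forms $\Gamma_l$ are positive definite. Up to their order, the $d$ numbers $\lambda_{J+i-1}(\eps)-\lambda$ are
\[
(\nu+o(1))\,g_l(\eps),\qquad l=0,\dots,r,
\]
where $\nu$ runs over the eigenvalues of $\Gamma_l$ on $G_l$, counted with multiplicity.
\end{thm}

Section \ref{S2} treats the capacities, and Section \ref{S3} proves Theorem \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Section \ref{S4}, and Theorem \ref{T1} in Section \ref{S5}. Section \ref{S6} lists what remains open.

\section{Higher-order capacities and distributions supported in the hole}\label{S2}

\subsection{Dual formulas}

We endow $H^m(\R^N)$ with the norm $\|w\|_m^2=\|\nabla^mw\|_2^2+\|w\|_2^2$. Its dual norm is given by
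\[
\|T\|_{-m}^2=(2\pi)^{-N}\int_{\R^N}\frac{|\hat T(\xi)|^2}{1+|\xi|^{2m}}\,d\xi.
\]
A distribution $T\in X(K)$ acts on $V$ by $u\mapsto\la T,\eta u\ra$. We write $\|T\|_*$ for its norm in $V^*$, and $\|T\|_{*,0}$ for the norm of its restriction to $V_0$. Let $A:V\to V^*$ be the Riesz isomorphism, that is, the weak form of $(-\Delta)^m$. We abbreviate $X=X(\cK)$ and $Y=Y(\cK)$, and we put
\[
Y'=\{T\in Y:\la T,x^\alpha\ra=0\text{ for }|\alpha|\le m-N/2\},\qquad
\cE(T)=(2\pi)^{-N}\int_{\R^N}\frac{|\hat T|^2}{|\xi|^{2m}}\,d\xi.
\]
Fix a complement $Y''$ of $Y'$ in $Y$, and write $T=T'+T''$ accordingly. In noncritical dimensions $Y''=\{0\}$. In critical dimensions $Y''$ is finite dimensional and $\cM$ is positive definite on it. Taylor's formula gives
\begin{equation}\label{taylor}
\hat T(\xi)=(-i)^\kappa\mathfrak m_T(\xi)+O(|\xi|^{\kappa+1}\|T\|_{-m}),\qquad T\in Y,\ |\xi|\le1.
\end{equation}
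Hence $\cE^{1/2}$ is equivalent to $\|\cdot\|_{-m}$ on $Y'$.

\begin{lem}\label{dual}
\begin{enumerate}
\item[(i)] The annihilator of $V_K$ in $V^*$ is $X(K)$. Moreover $X(\{a\})$ is spanned by the $\partial^\alpha\delta_a$ with $|\alpha|<\kappa$, and $X(K)=Y(K)\oplus X(\{a\})$ for every $a\in K$.
\item[(ii)] If $N\ge2m$ or $0\in K$, then for $u\in V_0$
\[
\capp_\Omega(K,u)=\sup\{\la T,u\ra^2:T\in Y(K),\ \|T\|_{*,0}\le1\}.
\]
\item[(iii)] $\capp(\cK,f)=\sup\{\la T,f\ra^2:T\in Y',\ \cE(T)\le1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A functional that annihilates $V_K$ takes the same value on $u$ and on $\eta u$. It is therefore an element of $H^{-m}(\R^N)$ supported in $K$. The converse follows by mollification. For a polynomial $p$, the Fourier transform shows that $p(\partial)\delta_a\in H^{-m}$ exactly when $\deg p<m-N/2$. The moments of order less than $\kappa$ of the $\partial^\alpha\delta_a$, $|\alpha|<\kappa$, form an invertible triangular matrix, which gives the direct sum.

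(ii) Here $V_K\subset V_0$, and the capacity is the squared distance from $u$ to $V_K$. By (i), the annihilator of $V_K$ in $V_0^*$ consists of the restrictions of the elements of $Y(K)$. The formula follows from the Hahn--Banach theorem.

(iii) Argue in the same way in the normed space $(H^m(\R^N),\|\nabla^m\cdot\|_2)$. Its dual consists of the $T\in H^{-m}$ with $\cE(T)<\infty$, with norm $\cE^{1/2}$. For $T\in X$ the function $\hat T$ is entire. Hence $\cE(T)<\infty$ exactly when $\hat T$ vanishes at $0$ to an order greater than $m-N/2$, that is, when $T\in Y'$.
\end{proof}

\subsection{Capacities of shrinking sets}

The next lemma explains why the conditions on $\partial\Omega$ do not appear in the leading terms.

\begin{lem}\label{loc}
Let $r_n\to0$, and let $T_n\in Y(\overline{B_{r_n}})$ with $\|T_n\|_{-m}=1$. Then $T_n\rightharpoonup0$ in $V^*$, and
\[
\|A^{-1}T_n\|_2\to0,\qquad \|T_n\|_*\to1,\qquad\|T_n\|_{*,0}\to1.
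\]
\end{lem}

\begin{proof}
Every weak limit point of $T_n$ in $H^{-m}$ lies in $Y(\{0\})=\{0\}$. So $T_n\rightharpoonup0$ in $H^{-m}$ and in $V^*$. Let $w_n\in H^m(\R^N)$ and $v_n=A^{-1}T_n\in V$ be the Riesz representatives of $T_n$. They converge weakly to $0$, hence strongly in $H^{m-1}(\Omega)$. For a fixed cut-off $\eta\in C_0^\infty(\Omega)$, the Leibniz rule gives $\|\eta w_n\|_V\le1+o(1)$ and $\|\eta v_n\|_m\le\|T_n\|_*+o(1)$. Therefore
\[
1=\la T_n,\eta w_n\ra\le(1+o(1))\|T_n\|_*,\qquad \|T_n\|_*^2=\la T_n,\eta v_n\ra\le\|T_n\|_*+o(1),
\]
and $\|T_n\|_*\to1$. Finally, $\|T_n\|_*^2-\|T_n\|_{*,0}^2$ is the squared norm of the projection of $v_n$ on the orthogonal complement of $V_0$ in $V$. This space is finite dimensional, so the difference tends to $0$.
\end{proof}

For $T\in X$ define $T_\eps$ by $\la T_\eps,\varphi\ra=\la T,\varphi(\eps\,\cdot)\ra$. The map $T\mapsto T_\eps$ is a bijection from $X$ to $X(\eps\cK)$ and from $Y$ to $Y(\eps\cK)$.

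\begin{lem}\label{scale}
Uniformly for $T\in Y$, both $\|T_\eps\|_*^2$ and $\|T_\eps\|_{*,0}^2$ are equal to
\[
(1+o(1))\,\eps^{2m-N}\big(\cE(T')+L\,\cM(T'')\big).
\]
\end{lem}

\begin{proof}
By Lemma \ref{loc} it suffices to consider
\[
\eps^{N-2m}\|T_\eps\|_{-m}^2=(2\pi)^{-N}\int_{\R^N}\frac{|\hat T|^2}{\eps^{2m}+|\xi|^{2m}}\,d\xi.
\]
Put $\rho_T=|\hat T|^2-\mathfrak m_T^2\mathbf 1_{B_1}$ in critical dimensions, and $\rho_T=|\hat T|^2$ otherwise. By \eqref{taylor}, on $B_1$ we have $|\rho_T|\,|\xi|^{-2m}\le C|\xi|^{1-N}\|T\|_{-m}^2$. Hence $\tilde\cE(T)=(2\pi)^{-N}\int\rho_T|\xi|^{-2m}$ is a bounded quadratic form on $Y$, equal to $\cE$ on $Y'$. Using dominated convergence on $B_1$, and a direct estimate outside $B_1$, we get
\[
(2\pi)^{-N}\int_{\R^N}\frac{\rho_T}{\eps^{2m}+|\xi|^{2m}}\,d\xi=\tilde\cE(T)+o(1)\|T\|_{-m}^2.
\]
This settles the noncritical case. In the critical case $2\kappa+N=2m$, and the remaining term is
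\[
\cM(T'')\int_0^1\frac{r^{2m-1}}{\eps^{2m}+r^{2m}}\,dr=(L+o(1))\,\cM(T'').
\]
Moreover $|\tilde\cE(T)-\cE(T')|\le C\|T''\|_{-m}\|T\|_{-m}\le CL^{-1/2}\big(\cE(T')+L\cM(T'')\big)$.
\end{proof}

Put $\ell(f)=\sup\{\la T,f\ra^2:T\in Y'',\ \cM(T)\le1\}$, so that $\ell=0$ in noncritical dimensions. If $\cK\subset B_R$, then $\ell$ and $\capp(\cK,\cdot)$ are bounded quadratic forms on $H^m(B_R)$. By Lemma \ref{dual}(iii), $f$ is negligible exactly when $\capp(\cK,f)=\ell(f)=0$. In critical dimensions, $\ell(f)=\caplog(\cK,f)$ whenever $\capp(\cK,f)=0$. Lemmas \ref{dual} and \ref{scale} now give the following result.

\begin{prop}\label{blowup}
Assume \eqref{H}. Uniformly for $u\in V_0$,
\[
\capp_\Omega(\eps\cK,u)=(1+o(1))\,\eps^{N-2m}\Big(\capp\big(\cK,u(\eps\,\cdot)\big)+L^{-1}\ell\big(u(\eps\,\cdot)\big)\Big).
\]
\end{prop}

\section{Convergence and asymptotic expansion of the eigenvalues}\label{S3}

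Let $\iota:V\to L^2(\Omega)$ be the compact embedding, and let $P_K$ be the orthogonal projection of $V$ onto $V_K$. The nonzero eigenvalues of $\cG_K=\iota P_K\iota^*$ are the numbers $1/\lambda_j(\Omega\setminus K)$. If $P_{K_\eps}\to P_K$ strongly, then $(P_{K_\eps}-P_K)\iota^*\to0$ in norm, and so all the eigenvalues converge.

This is the case under the assumptions of Theorem \ref{T2}. Indeed $V_{K_\eps}\subset V_K$, and each function of $V$ that vanishes near $K$ lies in $V_{K_\eps}$ for small $\eps$. It is also the case for $K_\eps=\{\eps x_0\}$ and $K=\{0\}$, by Lemma \ref{dual}(i) and the continuity of $a\mapsto\partial^\alpha\delta_a\in V^*$ for $|\alpha|<\kappa$. If $x_0\in\cK\subset B_R$, then $\lambda_j(\eps)$ lies between $\lambda_j(\Omega\setminus\{\eps x_0\})$ and $\lambda_j(\Omega\setminus\overline{B_{R\eps}})$. Hence, also without \eqref{H},
\begin{equation}\label{stab}
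\lambda_j(\eps)\to\lambda_j(0)\qquad\text{for every }j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $C=\iota(P_K-P_{K_\eps})$ and $z_0=1/\lambda$. Then $\cG_{K_\eps}=\cG_K-CC^*$ and $\delta:=\|C\|^2\to0$. Write $C=(C_1,C_2)$ according to $L^2(\Omega)=E\oplus E^\perp$. For $u\in E$ we have $P_K\iota^*u=z_0u$, and so $C^*u=z_0(u-P_{K_\eps}u)$. Thus the eigenvalues of $C_1C_1^*$ are the numbers $z_0^2\mu_i(\eps)\le\delta$.

Let $2\tau$ be the distance from $z_0$ to the spectrum of $\cG_K|_{E^\perp}$. Assume $\delta<\tau/2$ and $|z-z_0|\le\tau$. Then $D(z)=\cG_K|_{E^\perp}-z-C_2C_2^*$ satisfies $\|D(z)^{-1}\|\le2/\tau$, and it has exactly $J-1$ positive eigenvalues. The operator $\cG_{K_\eps}-z$ is congruent to $\Sigma(z)\oplus D(z)$, where
\[
\Sigma(z)=z_0-z-C_1\big(I+C_2^*D(z)^{-1}C_2\big)C_1^*
\]
is the Schur complement. Hence $z_i:=1/\lambda_{J+i-1}(\Omega\setminus K_\eps)$ exceeds $z$ if and only if $\Sigma(z)$ has at least $i$ positive eigenvalues. With $\theta=2\delta/\tau<1$,
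\[
z_0-z-(1+\theta)C_1C_1^*\le\Sigma(z)\le z_0-z-(1-\theta)C_1C_1^*.
\]
So $z_i>z$ if $z_0-z>(1+\theta)z_0^2\mu_i$, and $z_i\le z$ if $z_0-z\le(1-\theta)z_0^2\mu_i$. It follows that $|z_0-z_i-z_0^2\mu_i|\le\theta z_0^2\mu_i$. Dividing by $z_0z_i$ gives the claim, with relative error $O(\delta)$.
\end{proof}

\section{Sharp rates for uniformly shrinking holes}\label{S4}

\subsection{Blow-up of the limit eigenfunctions}

There are functions $\Phi_n(x)=|x|^{2n-N}(a_n+b_n\log|x|)$, $n\geq1$, with $-\Delta\Phi_1=\delta_0$ and $-\Delta\Phi_{n+1}=\Phi_n$, and with $b_n=0$ unless $N$ is even and $2n\ge N$. They are constructed recursively from the identity
\[
\Delta\big(r^p(a+b\log r)\big)=r^{p-2}\big[p(p+N-2)(a+b\log r)+(2p+N-2)b\big],\qquad r=|x|,
\]
which also gives $|a_{n+1}|+|b_{n+1}|\le Cn^{-2}(|a_n|+|b_n|)$ for large $n$. Consequently
\begin{equation}\label{fund}
\Psi_z=\sum_{k\ge0}z^k\Phi_{m(k+1)},\qquad z\in\mathbb C,
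\end{equation}
is a fundamental solution of $(-\Delta)^m-z$, and it is analytic in $(x,z)$ for $x\ne0$.

\begin{lem}\label{local}
Let $u\in V_0$ be an eigenfunction of the limit problem, and let $R>0$. For small $\eps$,
\begin{equation}\label{expu}
u(\eps\,\cdot)=\sum_{k\ge\kappa}\eps^k(U_k-LQ_k),\qquad \|U_k\|_{H^m(B_R)}+\|Q_k\|_{H^m(B_R)}\le C^{k+1}.
\end{equation}
The $U_k$ depend linearly on $u$, are analytic in $\R^N\setminus\{0\}$, and do not all vanish. Moreover $Q_k=(x\cdot\nabla-k)U_k$ is a $k$-homogeneous polynomial, which is zero unless $N$ is even and $N<2m$. In critical dimensions $U_\kappa$ is a polynomial and $Q_\kappa=0$.
\end{lem}

\begin{proof}
By Lemma \ref{dual}(i), $((-\Delta)^m-\lambda)u=\sum_{|\alpha|<\kappa}c_\alpha\partial^\alpha\delta_0$ in $\Omega$. Hence $h=u-\sum c_\alpha\partial^\alpha\Psi_\lambda$ solves a homogeneous elliptic equation with constant coefficients, and it is analytic in $\Omega$. We define $U_k$ by collecting the terms of degree $k$ in the Taylor series of $h$ and in the series for $\sum c_\alpha\partial^\alpha\Psi_\lambda$ given by \eqref{fund}.

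For $n\ge m$ and $|\alpha|<\kappa$, the term $\partial^\alpha\Phi_n$ has degree $2n-N-|\alpha|>m-N/2$. So it belongs to $H^m_{loc}$, its derivatives of order less than $\kappa$ vanish at $0$, and its degree exceeds $\kappa$ in critical dimensions. The coefficient of its logarithm is the polynomial $b_n\partial^\alpha|x|^{2n-N}$. Since $u\in V_0$, the Taylor series of $h$ has no terms of degree less than $\kappa$. The bounds in \eqref{expu} follow from the analyticity of $h$ and the decay of $a_n$ and $b_n$. If all the $U_k$ vanished, $u$ would vanish near $0$, and then in $\Omega$ by analyticity in $\Omega\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T2}, $\lambda_J(\eps)-\lambda_J(0)=(1+o(1))\capp_\Omega(\eps\cK,u)$. We insert \eqref{expu} in Proposition \ref{blowup}, where negligible terms may be dropped. If all the terms are negligible, the capacity is zero. Otherwise it equals $(1+o(1))\eps^{N-2m+2\gamma}$ times
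\[
\capp(\cK,f_\eps)+L^{-1}\ell(f_\eps),\qquad f_\eps=U_\gamma-LQ_\gamma+O(\eps L).
\]
Suppose that $Q_\gamma$ is not negligible. This quantity is then asymptotic to $L^2\capp(\cK,Q_\gamma)$ if $\capp(\cK,Q_\gamma)>0$. If $\capp(\cK,Q_\gamma)=0$, it equals $L\,\ell(Q_\gamma)+O(1)$, with $\ell(Q_\gamma)>0$. Suppose now that $Q_\gamma$ is negligible. The quantity then tends to $\capp(\cK,U_\gamma)$. If this limit is zero, it equals $L^{-1}\ell(U_\gamma)+O(\eps)$, with $\ell(U_\gamma)>0$.
\end{proof}

\subsection{Splitting of a multiple eigenvalue}

The next lemma is a block version of the Gram--Schmidt argument in \cite[Section 4]{ALM3}.

\begin{lem}\label{graded}
Let $E=\bigoplus_lG_l$ be an orthogonal decomposition of a Euclidean space, and let $g_l(\eps)>0$ satisfy $g_{l+1}/g_l\to0$. Let $\mathcal C_\eps$ be quadratic forms on $E$, and let $I_\eps\to I$ be linear maps of $E$. Assume that there is a positive definite form $\Gamma$ such that
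\[
\mathcal C_\eps\Big(I_\eps\sum_lg_l^{-1/2}u_l\Big)\to\Gamma\Big(\sum_lu_l\Big)\qquad\text{for all }u_l\in G_l.
\]
Then the eigenvalues of $\mathcal C_\eps$ are $(\nu+o(1))g_l$, where $\nu$ runs over the eigenvalues of the form $\Gamma_l(u)=\min\{\Gamma(u+v):v\in\bigoplus_{l'<l}G_{l'}\}$ on $G_l$.
\end{lem}

\begin{proof}
For $u\in G_l$ let $\Theta u=u+v$, where $v$ is the minimizer, and extend $\Theta$ linearly. The spaces $\Theta G_l$ are $\Gamma$-orthogonal, so $\Gamma(\Theta\sum u_l)=\sum\Gamma_l(u_l)$. Let $D$ be the multiplication by $g_l^{1/2}$ on $G_l$. By assumption, $\mathcal C_\eps(I_\eps D^{-1}w)=(1+o(1))\Gamma(w)$ uniformly in $w\in E$. Taking $w=\Theta Du$, we get
\[
\mathcal C_\eps(I_\eps D^{-1}\Theta Du)=(1+o(1))\sum_lg_l\Gamma_l(u_l)\qquad\text{uniformly in }u=\sum_lu_l.
\]
The off-diagonal blocks of $D^{-1}\Theta D$ carry the factors $(g_l/g_{l'})^{1/2}$ with $l'<l$. Hence $I_\eps D^{-1}\Theta D\to I$, and the min-max principle concludes the proof.
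\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{local}, $E^\kappa=E$ and $E^k=\{0\}$ for large $k$. So the blocks form an orthogonal decomposition of $E$. Put $I_\eps u=u+L^{-1}\tilde u$ on the blocks in the third row of \eqref{table}, and $I_\eps u=u$ on the others. In the third row $Q_k[u]=0$ and $Q_k[\tilde u]=U_k[u]$, so \eqref{expu} gives
\[
(I_\eps u)(\eps\,\cdot)=\eps^k\big(L^{-1}U_k[\tilde u]+O(\eps L)\big).
\]
The other blocks are read directly from \eqref{expu}. Altogether, for $u_l\in G_l$,
\[
\eps^{(N-2m)/2}\Big(I_\eps\sum_{l\ge0}g_l^{-1/2}u_l\Big)(\eps\,\cdot)=L^{1/2}U_\kappa[u_0]+\sum_{l\ge1}\Lambda u_l+o(1)\qquad\text{in }H^m(B_R).
\]
We have $\capp(\cK,U_\kappa[u_0])=0$ by Lemma \ref{dual}(iii). So Proposition \ref{blowup} gives the convergence required in Lemma \ref{graded} for $\mathcal C_\eps=\capp_\Omega(\eps\cK,\cdot)$, with
\[
\Gamma\Big(\sum_{l\geq0}u_l\Big)=\ell(U_\kappa[u_0])+\capp\Big(\cK,\sum_{l\ge1}\Lambda u_l\Big).
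\]
By Lemma \ref{graded} and Theorem \ref{T2}, it only remains to show that $\Gamma$ is positive definite.

Suppose that $\Gamma(\sum u_l)=0$, and put $f=\sum_{l\ge1}\Lambda u_l$. Since $f$ annihilates $Y'$, there is a polynomial $p$ of degree at most $m-N/2$ such that $f-p$ annihilates $X$. As $L^2(\cK)\subset X$, we get $f=p$ a.e.\ on $\cK$. Both functions are analytic in the connected set $\R^N\setminus\{0\}$ and $|\cK|>0$, so $f=p$ identically. In the same way $U_\kappa[u_0]=0$, whence $u_0=0$.

The terms of $f$ of degree $k$ lie in the generalized eigenspace of $x\cdot\nabla$ for the eigenvalue $k$, and $k>m-N/2$. They therefore vanish separately for each $k$. Let $v_1,v_2,v_3$ be the components of $\sum u_l$ in the three blocks of degree $k$. Then
\[
-Q_k[v_1]+U_k[v_2]+U_k[\tilde v_3]=0.
\]
Applying $x\cdot\nabla-k$ gives $U_k[v_3]=Q_k[\tilde v_3]=0$. Thus $v_3\in E^{k+1}$, and so $v_3=\tilde v_3=0$. Next, $U_k[v_2]=Q_k[v_1]$ means that $v_2\in E_2^k$, so $v_2=0$. Finally $Q_k[v_1]=0$, so $v_1=0$.
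\end{proof}

\begin{remark}
For $N>2m$, \cite{FR} also allows holes $K_\eps=\eps\cK_\eps$, where the $\cK_\eps$ lie in a fixed ball $B_R$ and $D^{m,2}_0(\R^N\setminus\cK_\eps)\to D^{m,2}_0(\R^N\setminus\cK)$ in the sense of Mosco. Here $D^{m,2}_0$ is the completion of $C_0^\infty$ for the norm $\|\nabla^m\cdot\|_2$. Lemma \ref{scale}, applied to $\overline{B_R}$, shows that Proposition \ref{blowup} holds with $\cK_\eps$ in place of $\cK$. Mosco convergence implies strong convergence of the orthogonal projections, so $\capp(\cK_\eps,f_\eps)\to\capp(\cK,f)$ whenever $f_\eps\to f$ in $H^m_{loc}$. Hence Theorem \ref{T4} holds for these families. Likewise, a simple eigenvalue varies by $\eps^{N-2m+2\gamma}(\capp(\cK,U_\gamma)+o(1))$, where $\gamma$ is now the vanishing order of $u$. This holds for every $m$ in the Navier case too.
\end{remark}

\section{Convergent expansions: proof of Theorem \ref{T1}}\label{S5}

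\subsection{Two lemmas on power series}

For a Banach space $Z$, let $\cF(Z)$ be the set of germs at $\eps=0^+$ of the form
\[
s^it^jF(s,t),\qquad s=\eps L^n,\quad t=1/L,
\]
where $n\ge0$, $i$ and $j$ are integers and $F$ is a convergent power series with coefficients in $Z$. Replacing $n$ by $n+l$ amounts to the substitution $s\mapsto st^l$. So any two germs can be written with the same $n$, and the classes $\cF$ are stable under sums and under bounded linear and bilinear maps. \emph{When $N$ is odd, we take $s=\eps$ and omit the variable $t$ throughout this section.}

\begin{lem}\label{series}
\begin{enumerate}
\item[(i)] If $F\ne0$, the germ can be rewritten so that $F(0,0)\ne0$. In particular, it does not vanish for small $\eps$.
\item[(ii)] A bounded germ can be written with $i=j=0$.
\item[(iii)] If a germ with values in a Banach algebra tends to an invertible element, then its inverse belongs to $\cF$.
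\end{enumerate}
\end{lem}

\begin{proof}
Let $(k,l)$ be the lexicographically least exponent with $F_{kl}\ne0$. Then $F(st^l,t)=s^kt^{kl+l}\tilde F(s,t)$ with $\tilde F(0,0)=F_{kl}$, which proves (i). If $F(0,0)\neq0$ and the germ is bounded, then either $i>0$, or $i=0$ and $j\ge0$. A further substitution makes both exponents nonnegative, which proves (ii). Finally, (iii) follows from (ii) and the Neumann series.
\end{proof}

The next lemma is a local two-variable form of a theorem of Kurdyka and Paunescu \cite{KP}. In one variable it is due to Rellich. We include the proof because we need the explicit substitution.

\begin{lem}\label{roots}
Let $\mathcal P(s,t,z)$ be a monic polynomial in $z$ whose coefficients are real analytic near $(0,0)$. Assume that its roots are real for all small real $s,t$. Then, for some integer $l\ge0$, the roots of $\mathcal P(st^l,t,\cdot)$ are given by real analytic functions near $(0,0)$.
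\end{lem}

\begin{proof}
We use induction on the degree $d$. If $\mathcal P(0,0,\cdot)$ has two distinct roots, then $\mathcal P$ splits into two factors of the same kind and of lower degree, and we are done.

In general, subtracting the mean of the roots, we may assume that their sum is zero. The sum $h(s,t)$ of their squares is analytic and nonnegative. If $h\equiv0$, all the roots vanish. Otherwise, after a substitution as in Lemma \ref{series}, $h=s^it^j\tilde h$ with $\tilde h(0,0)\ne0$. Since $h\ge0$, both $i$ and $j$ are even. Put $g=s^{i/2}t^{j/2}$. The roots are $O(|g|)$, so the coefficient of $z^{d-k}$ is $O(|g|^k)$, and it is therefore divisible by $g^k$. Thus $g^{-d}\mathcal P(s,t,g\zeta)$ is monic in $\zeta$ and has analytic coefficients. Its roots are real for $st\neq0$, and hence for all small $s,t$ by continuity. At $(0,0)$ they have sum zero and sum of squares $\tilde h(0,0)\ne0$. So they are not all equal, and the first case applies.
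\end{proof}

\subsection{Reduction to a finite-dimensional problem}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\lambda=\lambda_j(0)$, and let $\cN=\ker(A-\lambda)\subset V$, which may be trivial if $N<2m$. Let $\Pi:V^*\to\cN$ be the spectral projection. Choose $\tau>0$ so that $A$ has no eigenvalue in $0<|z-\lambda|\le3\tau$. The reduced resolvent
\[
\cR(z)=(A-z)^{-1}-\frac{\Pi}{\lambda-z}:V^*\to V
\]
extends holomorphically to $z=\lambda$. We complexify all spaces and extend all forms bilinearly. A function of $(\eps,z)$ is said to belong to $\cF$ if it does so as a germ with values in the bounded holomorphic functions on the disc $|z-\lambda|<\tau$. The estimates below are uniform on this disc.

\medskip
\noindent\textbf{Step 1. The bilinear form $(T,S)\mapsto\la S_\eps,\cR(z)T_\eps\ra$ on $X$ belongs to $\cF$.}
Let $\chi\in C_0^\infty(\Omega)$ be equal to $1$ near $0$, and let $|\zeta-\lambda|=2\tau$. For $T\in H^{-m}$ supported near $0$, put $C_\zeta T=[(-\Delta)^m,\chi](\Psi_\zeta*T)$. This is a smooth function supported in $\operatorname{supp}\nabla\chi$. We have $\chi(\Psi_\zeta*T)\in H^m_0(\Omega)\subset V$ and $(A-\zeta)\big(\chi(\Psi_\zeta*T)\big)=T+C_\zeta T$. Using this identity for $T$ and for $S$, together with the symmetry of $A$, we obtain
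\[
\la S,(A-\zeta)^{-1}T\ra=\la S,\Psi_\zeta*T\ra-\la C_\zeta T,\chi(\Psi_\zeta*S)\ra+\la C_\zeta T,(A-\zeta)^{-1}C_\zeta S\ra.
\]
Apply this to $T_\eps$ and $S_\eps$ with $T,S\in X$. On $\operatorname{supp}\nabla\chi$, the function $(\Psi_\zeta*T_\eps)(x)=\la T,\Psi_\zeta(x-\eps\,\cdot)\ra$ and its derivatives of order at most $2m$ are convergent power series in $\eps$. The convergence is uniform in $x$, $\zeta$ and $\|T\|_{-m}\le1$. Hence the last two terms are convergent power series in $\eps$. By \eqref{fund}, the first term is
\[
\sum_{k\ge0}\zeta^k\eps^{2n_k-N}\big\la S,\big(\Phi_{n_k}-L\,b_{n_k}|x|^{2n_k-N}\big)*T\big\ra,\qquad n_k=m(k+1).
\]
For $n\ge m$, the form $\la S,\Phi_n*T\ra$ is bounded on $X$ by interior elliptic regularity. For large $n$ its norm is at most a constant times the $C^{2m}$ norm of $\Phi_n$ on a fixed ball, which decays faster than any geometric sequence. The same holds for the polynomials $b_n|x|^{2n-N}$. So the first term has the form $\eps^{2m-N}(F_1(\eps,\zeta)+LF_2(\eps,\zeta))$, where $F_1$ and $F_2$ are convergent power series in $\eps$, and $F_2=0$ if $N$ is odd. The claim now follows from the formula
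\[
\cR(z)=\frac1{2\pi i}\oint_{|\zeta-\lambda|=2\tau}\frac{(A-\zeta)^{-1}}{\zeta-z}\,d\zeta.
\]
The form $(T,e)\mapsto\la T_\eps,e\ra$ on $X\times\cN$ also belongs to $\cF$, because the elements of $\cN$ are analytic.

\medskip
\noindent\textbf{Step 2. A form whose kernel is the eigenspace.}
We use a reduction of Birman--Schwinger type. By Lemma \ref{dual}(i), $u\in V$ lies in the eigenspace of the perforated problem at $z$ if and only if $T:=(A-z)u\in X(\eps\cK)$ and $\la S,u\ra=0$ for all $S\in X(\eps\cK)$. The identity $(A-z)u=T$ is equivalent to $u=\cR(z)T+e$, with $e\in\cN$ and $\Pi T=(\lambda-z)e$. Hence this eigenspace is isomorphic to the kernel of the symmetric form
\begin{equation}\label{form}
\big((T,e),(S,f)\big)\mapsto\la S,\cR(z)T+e\ra+\la T,f\ra+(z-\lambda)\int_\Omega ef
\end{equation}
on $X(\eps\cK)\times\cN$.

Fix $x_0\in\cK$, and put $\sigma_\eps(c)=\sum_{|\alpha|<\kappa}c_\alpha\partial^\alpha\delta_{\eps x_0}$. Let $W$ be the finite-dimensional space of the pairs $w=(c,e)$ with $e\in\cN$. By Lemma \ref{dual}(i), the map $(T,c,e)\mapsto(T_\eps+\sigma_\eps(c),e)$ identifies $Y\times W$ with $X(\eps\cK)\times\cN$. On this fixed space, \eqref{form} has a block matrix
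\[
\begin{pmatrix}\mathbb A&\mathbb B\\ \mathbb B^{\mathsf T}&\mathbb D\end{pmatrix}.
\]
The blocks belong to $\cF$ by Step 1, since $\partial^\alpha\delta_{\eps x_0}=\eps^{-|\alpha|}(\partial^\alpha\delta_{x_0})_\eps$.

\medskip
\noindent\textbf{Step 3. Elimination of $Y$.}
Expanding in eigenfunctions of $A$, we find
\[
|\la S,(\cR(z)-A^{-1})T\ra|\le C\|A^{-1}S\|_2\|A^{-1}T\|_2.
\]
So Lemma \ref{loc} gives, uniformly for $T,S\in Y$,
\begin{equation}\label{AA}
\mathbb A(T,S)=\la S_\eps,A^{-1}T_\eps\ra+o(1)\|T_\eps\|_*\|S_\eps\|_*.
\end{equation}
The first term on the right is the scalar product of $V^*$. Hence $\mathbb A$ is invertible for small $\eps$, and its inverse has norm at most $2$ when $Y$ is normed by $T\mapsto\|T_\eps\|_*$.

Split $\tilde{\mathbb A}=\eps^{N-2m}\mathbb A$ into blocks according to $Y=Y'\oplus Y''$. By \eqref{AA}, Lemma \ref{scale} and polarization, $\tilde{\mathbb A}_{11}\to\cE$, $\tilde{\mathbb A}_{12}=o(L^{1/2})$, and
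\[
L^{-1}\big(\tilde{\mathbb A}_{22}-\tilde{\mathbb A}_{21}\tilde{\mathbb A}_{11}^{-1}\tilde{\mathbb A}_{12}\big)\to\cM.
\]
Both limits are invertible. (For odd $N$ there is only the first block.) By Lemma \ref{series}(iii) and the block inversion formula, $\mathbb A^{-1}\in\cF$. Therefore the symmetric matrix
\[
M_\eps(z)=\mathbb D-\mathbb B^{\mathsf T}\mathbb A^{-1}\mathbb B
\]
on $W$ belongs to $\cF$, and its kernel is isomorphic to the eigenspace at $z$.

We compute its limit. We have $\mathbb B(T,w)=\la T_\eps,\cR(z)\sigma_\eps(c)+e\ra$. For $|w|\le1$, the functions $\cR(z)\sigma_\eps(c)+e$ stay in a compact subset of $V$. By the weak convergence in Lemma \ref{loc}, $\mathbb B(T,w)=o(1)\|T_\eps\|_*|w|$. Hence $\mathbb B^{\mathsf T}\mathbb A^{-1}\mathbb B\to0$. Writing $\sigma=\sigma_0(c)$, we conclude that $M_\eps(z)$ tends to the matrix $M_0(z)$ of the quadratic form
\[
w\mapsto\la\sigma,\cR(z)\sigma\ra+2\la\sigma,e\ra+(z-\lambda)\int_\Omega e^2.
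\]
By Lemma \ref{series}(ii), $M_\eps(z)=M(s,t,z)$, where $M$ is analytic near $(0,0,\lambda)$ and $M(0,0,z)=M_0(z)$. By Lemma \ref{series}(i), $M$ is symmetric, and it is real for all real arguments.

\medskip
\noindent\textbf{Step 4. Conclusion.}
For real $w$ we have
\[
\partial_zM(0,0,\lambda)(w,w)=\|\cR(\lambda)\sigma\|_2^2+\|e\|_2^2.
\]
This form is positive definite. Indeed, $\cR(\lambda)\sigma=0$ forces $\sigma=\Pi\sigma$ to be a function, and hence $\sigma=0$. By continuity, the Hermitian part of $\partial_zM$ is positive definite near $(0,0,\lambda)$. This has two consequences for small real $s,t$ and for $z$ near $\lambda$.

First, for $z=x+iy$ with $y\ne0$, and for complex $w\neq0$,
\[
\operatorname{Im}M(s,t,z)(w,\bar w)=y\int_0^1\operatorname{Re}\partial_zM(s,t,x+i\theta y)(w,\bar w)\,d\theta\ne0.
\]
So the zeros of $\det M(s,t,\cdot)$ are real. Second, the order of a zero $z_*$ equals $\dim\ker M(s,t,z_*)$. Indeed, the Schur complement of $M(s,t,z)$ on this kernel is $(z-z_*)$ times a positive definite form, up to $O((z-z_*)^2)$.

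By the Weierstrass preparation theorem, near $(0,0,\lambda)$ we can write $\det M$ as a nonvanishing function times a monic polynomial $\mathcal P(s,t,z)$ in $z$. This polynomial satisfies the hypotheses of Lemma \ref{roots}. For $s=\eps L^n$ and $t=1/L$, its roots are the eigenvalues of the perforated problem near $\lambda$, counted with multiplicity. By Lemma \ref{roots}, after increasing $n$, these eigenvalues are real analytic functions of $(\eps L^n,1/L)$. By Lemma \ref{series}(i), any two of them either coincide or have a fixed strict order for small $\eps$. By \eqref{stab}, they are the $\lambda_i(\eps)$ with $\lambda_i(0)=\lambda$. So one of these functions is $\lambda_j(\eps)$. The last assertion of the theorem is Lemma \ref{series}(i), applied to $\lambda_j(\eps)-\lambda_j(0)$.
\end{proof}

\section{Open problems}\label{S6}

\paragraph{Holes that miss the origin.} If $N<2m$ and $0\notin\cK$, Theorem \ref{T1} applies, but we do not give a closed formula for the leading term. The perturbation then moves the point constraint, and the variation can be negative. This already happens for $m=N=1$ and $\cK=\{1\}$.

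\paragraph{Realization of the rates.} Theorem \ref{T4} expresses the rates in terms of the eigenfunctions. We have not determined for which domains the blocks in the third row of \eqref{table} are nontrivial.

\paragraph{Other conditions on the hole.} Lemma \ref{dual} relies on the hole being clamped. The problem with Navier conditions on $\partial K$, raised in \cite{FR}, is not covered by our method.

\begin{thebibliography}{99}
\small
\bibitem{ABLM} L.~Abatangelo, V.~Bonnaillie-No\"el, C.~L\'ena, P.~Musolino, \emph{Asymptotic behavior of $u$-capacities and singular perturbations for the Dirichlet-Laplacian}, arXiv:1911.06686.
\bibitem{AFHL} L.~Abatangelo, V.~Felli, L.~Hillairet, C.~L\'ena, \emph{Spectral stability under removal of small capacity sets and applications to Aharonov--Bohm operators}, J. Spectr. Theory 9 (2019), 379--427.
\bibitem{AGL} L.~Abatangelo, M.~Grossi, Y.~Li, \emph{Qualitative properties of eigenfunctions in domains with small holes}, arXiv:2607.29487.
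\bibitem{ALM1} L.~Abatangelo, C.~L\'ena, P.~Musolino, \emph{Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains}, J. Funct. Anal. 283 (2022), 109718.
\bibitem{ALM2} L.~Abatangelo, C.~L\'ena, P.~Musolino, \emph{Asymptotic behavior of generalized capacities with applications to eigenvalue perturbations: the higher dimensional case}, Nonlinear Anal. 238 (2024), 113391.
\bibitem{ALM3} L.~Abatangelo, C.~L\'ena, P.~Musolino, \emph{Corrigendum to ``Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains''}, arXiv:2606.03996.
\bibitem{BORS} A.~Bisterzo, R.~Ognibene, P.~Roychowdhury, G.~Siclari, \emph{On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications}, arXiv:2608.16788.
\bibitem{BS} A.~Bisterzo, G.~Siclari, \emph{Quantitative spectral stability for compact operators}, arXiv:2407.20809.
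\bibitem{CN} A.~Campbell, S.~A.~Nazarov, \emph{Asymptotics of eigenvalues of a plate with small clamped zone}, Positivity 5 (2001), 275--295.
\bibitem{Courtois} G.~Courtois, \emph{Spectrum of manifolds with holes}, J. Funct. Anal. 134 (1995), 194--221.
\bibitem{FR} V.~Felli, G.~Romani, \emph{Perturbed eigenvalues of polyharmonic operators in domains with small holes}, Calc. Var. Partial Differential Equations 62 (2023), 128; arXiv:2210.06360.
\bibitem{He} X.~He, \emph{Spectral stability under removal of small segments}, arXiv:2309.14754.
\bibitem{KLW} M.~C.~Kropinski, A.~E.~Lindsay, M.~J.~Ward, \emph{Asymptotic analysis of localized solutions to some linear and nonlinear biharmonic eigenvalue problems}, Stud. Appl. Math. 126 (2011), 347--408.
\bibitem{KP} K.~Kurdyka, L.~Paunescu, \emph{Hyperbolic polynomials and multiparameter real-analytic perturbation theory}, Duke Math. J. 141 (2008), 123--149.
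\bibitem{MNP1} V.~G.~Maz'ya, S.~A.~Nazarov, B.~A.~Plamenevskii, \emph{Asymptotic expansions of the eigenvalues of boundary value problems for the Laplace operator in domains with small holes}, Math. USSR-Izv. 24 (1985), 321--345.
\bibitem{MNP2} V.~G.~Maz'ya, S.~A.~Nazarov, B.~A.~Plamenevskii, \emph{Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains}, Birkh\"auser, 2000.
\end{thebibliography}

\end{document}
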